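\documentclass[aps,preprint,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Exact phase diagram of a single polyelectrolyte with explicit counterions at high dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The free energy of a flexible polyelectrolyte and its discrete counterions, with the full three-dimensional Coulomb interaction, is determined rigorously to leading order at high dilution. The large parameter is $\Delta=\ln\min(N,\sqrt{V/N})$, where $N$ is the chain length and $V$ the volume. For a lattice chain in a poor solvent, with contact energy proportional to $\Delta$, we obtain the whole phase diagram in closed form. It consists of necklace, extended, condensed and collapsed phases. We prove that counterion condensation on the extended chain is continuous with order parameter exponent one, that the collapse is first order, and that no sausage phase of bounded thickness lies between them. The thresholds and the jumps are given exactly. Continuous condensation is also proved for the Lennard-Jones bead-spring chain used in simulations, with spring constant proportional to $\Delta$. No mean-field approximation or assumption about the shape of the chain is made.
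\end{abstract}
\maketitle

\section{Introduction}

The shape of a charged polymer and the distribution of its counterions determine each other. Ions that escape into the solution gain entropy, but the charge they leave behind stretches the chain. In a poor solvent the stretching is opposed by the attraction between monomers~\cite{review}.

The outcome depends on the ratio $A$ of the Coulomb energy of neighbouring monomers to the thermal energy. With increasing $A$, a globule gives way to a pearl necklace~\cite{kantor,dro} and then to an extended chain. Counterions next condense~\cite{manning,oosawa}, and finally the chain collapses again. Varghese, Vemparala and Rajesh~\cite{vvr} followed this sequence in simulations of up to 400 monomers. They found evidence for continuous condensation at $A'\approx0.89$ and for a first-order collapse at $A_c\approx6.25$. Later simulations established scaling regimes inside the collapsed phase~\cite{tom}.

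The order of the collapse has been disputed. An abrupt transition is predicted by scaling, variational and cell-model theories~\cite{khokhlov,brilliantov,schiessel,dr,deserno}, which describe the chain by an assumed family of shapes. On the other hand, the simulations of Refs.~\cite{limbach,jayasree} show a smooth passage through sausage-like conformations.

Condensation is best understood when the macroion is rigid. Its critical behaviour has been obtained for a cylinder by mean-field theory and simulation~\cite{naji}, and exactly in two dimensions~\cite{burak}. Finite rods have been treated in a two-zone mean-field model~\cite{deshkovski}. For a flexible chain, the closest rigorous result we know is that of Li and Mueller~\cite{li}. They prove that a Brownian chain with Coulomb repulsion, but without counterions or attraction, has a radius linear in its length up to logarithmic factors. We know of no proof of either transition for a flexible chain with counterions.

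In this paper, we derive both transitions from the partition function, by proving upper and lower bounds on the free energy that coincide at high dilution. The main step is a bound on the Coulomb energy that holds for every conformation and has the sharp constant. Condensation is established for the bead-spring model of Ref.~\cite{vvr} with stiff bonds, and for a lattice chain. The complete phase diagram, including the collapse, is established for the lattice chain.

\section{Model and method}

A periodic cubic box of volume $V=L^3$ contains $N$ monomers at positions $x_i$, with charge $+1$, and $N$ counterions at positions $y_i$, with charge $-1$. The counterions move in the continuum. Energies are in units of $k_BT$ and lengths in units of the bond length. The energy $H=U_c+U_{sr}+U_{ch}$ has three parts.

Coulomb interaction: Summing over all pairs of particles, with charges $q_i$ and positions $z_i$,
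\begin{equation}
U_c=A\sum_{i<j}q_iq_jG(z_i-z_j),\qquad A>0,
\end{equation}
where $G$ is the periodic solution of $-\nabla^2G=4\pi(\delta-1/V)$ with zero mean.

Short range interaction: $U_{sr}$ is a sum of fixed pair potentials $u(r)$, which may depend on the species. They have finite range, are bounded for $r\ge1/2$, and satisfy $u(r)\ge cr^{-12}-C$ for some $c,C>0$. The truncated Lennard-Jones potentials of Ref.~\cite{vvr}, including the monomer attraction, are of this type.

Chain energy: We consider two models. In the \emph{bead-spring chain}, the bond vectors range over $\mathbb R^3$ and have lengths $b_i$. We set
\begin{equation}
U_{ch}=\frac k2\sum_{i=1}^{N-1}(b_i-1)^2,\qquad
\Lambda=\frac1N\Big(1+\sum_{i=1}^{N-1}b_i\Big).
\end{equation}
In the \emph{lattice chain}, $L$ is an integer and the monomers form a self-avoiding walk on the periodic cubic lattice. The monomer-monomer term of $U_{sr}$ is replaced by an energy $-\epsilon$ for each non-bonded pair of nearest neighbours. Let $S$ be the number of lattice edges that join a monomer to a site without one. There are $2N+1-S/2$ such non-bonded pairs, so after dropping a constant we set
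\begin{equation}
U_{ch}=\frac{\epsilon S}{2},\qquad \Lambda=\frac{S}{4N}\le1+\frac1{2N}.
\end{equation}
The number of non-bonded monomer neighbours per monomer is $n_b=4(1-\Lambda)+2/N$.

The free energy is $F=-\ln Z$, with $Z=(1/N!)\int dx\,dy\,e^{-H}$. For the lattice chain, $\int dx$ is a sum over walks.

The logarithmic potential of a charged strand is cut off either by the length of the chain or by the distance between strands. We therefore define
\begin{equation}
D=\min\big(N,\sqrt{V/N}\big),\qquad \Delta=\ln D .
\end{equation}
Note that $D\le L$. We take $\Delta\to\infty$ with
\begin{equation}
\ln\frac VN=\gamma\Delta+O(1),\qquad k=\kappa\Delta+O(1),\qquad 2\epsilon=h\Delta+O(1),
\label{limit}
\end{equation}
where $A$, $\gamma\ge2$, $\kappa>0$ and $h\ge0$ are fixed. The electrostatic tension of the chain is of order $\Delta$, and Eq.~(\ref{limit}) lets the bonds and the solvent compete with it. A fixed solvent quality corresponds to $h=0$. A similar coupling of binding energy to dilution is used for the atomic limit of the Coulomb gas~\cite{cly}.

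For $\gamma>2$ the box is much larger than the chain. The case $\gamma=2$ includes letting $N\to\infty$ at fixed density, as is done in Ref.~\cite{vvr}, and then lowering the density. Throughout, $\Delta$ is large, and $c,C$ denote positive constants that do not depend on $N$, $V$ or the configuration.

\section{Results and Discussion}

\subsection{Order parameters and the phase diagram}

Let $d(y)$ be the distance from $y$ to the nearest monomer. Put $s(y)=\ln d(y)/\Delta$ when $1\le d\le D$, with $s=0$ for $d<1$ and $s=1$ for $d>D$. We describe the counterions by
\begin{equation}
f=\frac1N\sum_is(y_i),\qquad \zeta=\frac1N\sum_is(y_i)[1-s(y_i)].
\end{equation}
For any $0<s_0<1$, the fraction of ions farther than $D^{s_0}$ from the chain differs from $f$ by at most $\zeta/\min(s_0,1-s_0)$. We shall show that $\zeta\to0$. Thus $1-f$ is the condensed fraction, whichever $s_0$ is used to define it.

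Let $\Omega(r)$ be the volume of the region $d\le r$. We describe the chain by
\begin{equation}
v(s)=\frac{\Omega(D^s)}{\pi ND^{2s}},\qquad \lambda=\int_0^1v(s)\,ds .
\end{equation}
A tube of radius $r$ has volume $\pi r^2$ per unit length, so $\lambda$ is the coarse-grained length per monomer. It tends to one for a straight chain with unit bonds and to zero for a globule.

Define
\begin{equation}
\Phi(f,\lambda)=\frac{Af^2}{\lambda}-\gamma f+W(\lambda),\qquad
W(\lambda)=\begin{cases}\kappa(\lambda-1)^2/2&\text{(bead-spring)},\\ h\lambda&\text{(lattice)}.\end{cases}
\label{phi}
\end{equation}
At $\lambda=0$, the first term is zero if $f=0$ and infinite otherwise. Let $\Phi_*$ be the minimum over $0\le f\le1$ and $\lambda\ge0$, with the restriction $\lambda\le1$ for the lattice chain.

\begin{theorem}
In both models,
\begin{equation}
-C\,\frac{\ln\Delta}{\Delta}\le\frac F{N\Delta}-\Phi_*\le C\Delta^{-1/3}.
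\label{main}
\end{equation}
If the minimiser $(f_*,\lambda_*)$ is unique, then
\begin{equation}
f\to f_*,\quad \zeta\to0,\quad \lambda\to\lambda_*,\quad \Lambda\to\lambda_*,\quad
\frac{U_c}{N\Delta}\to e_*=\frac{Af_*^2}{\lambda_*}.
\label{conc}
\end{equation}
More precisely, for each $\eta>0$, a deviation larger than $\eta$ has Gibbs probability at most $e^{-c_\eta N\Delta}$ for large $\Delta$, with $c_\eta>0$.
\end{theorem}

At $\lambda=1$ and $\gamma=2$, Eq.~(\ref{phi}) is the two-state free energy of the Oosawa-Manning picture~\cite{manning,oosawa}. The content of the theorem is that no other conformation or arrangement of ions does better at this order. It is proved in Secs.~\ref{sec:geom}--\ref{sec:conc}.

For the lattice chain,
\begin{equation}
\Phi=\Big(f\sqrt{A/\lambda}-\sqrt{h\lambda}\Big)^2+\big(2\sqrt{Ah}-\gamma\big)f .
\end{equation}
Put $A_c=\gamma^2/(4h)$, which is infinite if $h=0$. For $A>A_c$ the only minimiser is $f=\lambda=0$. For $A<A_c$ and given $f>0$, the best length is $\lambda=\min(1,f\sqrt{A/h})$. The resulting function of $f$ decreases linearly until $\lambda=1$, and equals $Af^2-\gamma f+h$ thereafter. Its unique minimum is given in Table~\ref{tab}.

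\begin{table}[h]
\caption{Phases of the lattice chain, with $A_c=\gamma^2/(4h)$. The conformations that attain $\Phi_*$ are constructed in Sec.~\ref{sec:trial}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Phase&Range&$f_*$&$\lambda_*$&$e_*$&$\Phi_*$\\ \hline
Necklace&$A<\min(h,A_c)$&$1$&$\sqrt{A/h}$&$\sqrt{Ah}$&$2\sqrt{Ah}-\gamma$\\
Extended&$h\le A\le\gamma/2$, $A<A_c$&$1$&$1$&$A$&$A+h-\gamma$\\
Condensed&$\gamma/2<A<A_c$&$\gamma/(2A)$&$1$&$\gamma^2/(4A)$&$h-\gamma^2/(4A)$\\
Collapsed&$A>A_c$&$0$&$0$&$0$&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Configurations of the chain}
\label{sec:geom}

We first show that coarse-grained length has to be paid for in bond length or in exposed surface.

\begin{lemma}\label{tube}
Every conformation satisfies $v(s)\le\Lambda+CD^{-s/3}+CD^{s-1}$ for $0\le s\le1$. In particular,
\begin{equation}
v\le\Lambda+C,\qquad \lambda-\Lambda\le\int_0^1(v-\Lambda)_+\,ds\le C/\Delta .
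\label{vbound}
\end{equation}
\end{lemma}

\begin{proof}
The points within distance $r$ of a tree of straight segments, of total length $\ell$, occupy a volume at most
\begin{equation}
\pi r^2\ell+4\pi r^3/3 .
\label{tree}
\end{equation}
This classical bound follows by starting from one ball and attaching the segments in turn, since each adds at most $\pi r^2$ times its length. Put $r=D^s$ and recall that $D\le N$. Equation~(\ref{tree}) then proves the claim for the bead-spring chain.

For the lattice chain the claim is trivial if $r<8$. Otherwise let $w=\lfloor r^{1/3}\rfloor$, so that $2\le w<L/2$. Let $K$ be the connected graph of occupied sites, with all nearest neighbours joined. We construct a short tree that passes near every site of $K$.

Consider the maximal runs of consecutive occupied sites along the three axes. Exactly $S/2$ of them have ends, and at most $3N/L$ close around the box. Cut each run into pieces of $w$ sites and at most one shorter piece. The number of pieces is
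\begin{equation}
P\le S/2+6N/w .
\end{equation}
Each site belongs to three pieces, one for each axis.

Start with a tree $T$ consisting of one site. As long as some site has graph distance $w^2$ from $T$ in $K$, attach it to $T$ by a shortest path $z_0,z_1,\dots,z_{w^2}$, in which $z_i$ is at distance $i$ from $T$. For $i\ge w$, consider the two pieces through $z_i$ that are perpendicular to the step from $z_{i-1}$ to $z_i$. They do not meet the old tree, because a piece has length at most $w-1$. Nor do they contain any $z_j$ with $j<i$. If one did, the shortest path from $z_j$ to $z_i$ would be the straight segment in that piece, and its last step would be parallel to the piece.

Each round therefore adds $w^2$ edges and meets at least $2(w^2-w)$ new pieces. The final length $\ell\le N$ obeys $2\ell(1-1/w)\le P$, which gives $\ell\le S/4+4N/w$. Every monomer is within $w^2\le r^{2/3}$ of the final tree. Applying Eq.~(\ref{tree}) with radius $r+r^{2/3}$ completes the proof.
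\end{proof}

\subsection{Energy and entropy of the counterions}
\label{sec:ions}

Following Onsager~\cite{onsager}, we spread each charge uniformly over a ball of radius $a=1/10$. Call the resulting neutral density $\rho$. Its field energy is given by Thomson's principle,
\begin{equation}
\mathcal E=\|\rho\|^2=\min\Big\{\frac1{8\pi}\int|\mathbf E|^2:\ \nabla\cdot\mathbf E=4\pi\rho\Big\},
\label{thomson}
\end{equation}
where the fields are periodic. This defines a norm on neutral densities. By Newton's theorem, the smearing replaces $G$ by $G-g+V^{-1}\int g$, where $0\le g(r)\le1/r$ and $g=0$ for $r\ge2a$. The self-energies are bounded, and $\sum_{i<j}q_iq_j=-N$. Hence
\begin{equation}
U_c=A\mathcal E+A\sum_{i<j}q_iq_j\,g(r_{ij})+O(N).
\label{smear}
\end{equation}

\begin{lemma}\label{stable}
Every configuration satisfies $U_c+U_{sr}\ge A\mathcal E+|U_c-A\mathcal E|-CN$.
\end{lemma}

\begin{proof}
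By Eq.~(\ref{smear}), it suffices to show that $\sum_{i<j}(u-2Ag)\ge-CN$. This is the standard stability estimate~\cite{fisher}. The potential $u-2Ag$ has finite range and is at least $cr^{-12}-C$. The same holds for pairs of lattice monomers, for which $r\ge1$ and the potential vanishes.

Tile the box by cubes of small side $\ell_0$, with occupation numbers $n_Q$. A pair in one cube contributes at least $c\ell_0^{-12}$, and each cube interacts with at most $C\ell_0^{-3}$ others. Using $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$, the sum is at least
\[
\sum_Q\big[c\ell_0^{-12}n_Q(n_Q-1)-C\ell_0^{-3}n_Q^2\big].
\]
For small fixed $\ell_0$, only the terms with $n_Q=1$ are negative, and there are at most $2N$ of them.
\end{proof}

\begin{lemma}\label{field}
Let $e=A\mathcal E/(N\Delta)$. For any real $\tau,\theta$, put $t(s)=\tau+\theta(1-2s)$. Every configuration satisfies
\begin{equation}
e\ge\tau f+\theta\zeta-\frac1{4A}\int_0^1t^2v\,ds-\frac C\Delta(1+\Lambda)(1+\tau^2+\theta^2).
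\end{equation}
\end{lemma}

\begin{proof}
We use a test potential that follows the chain, $\varphi(y)=\Delta[\tau s+\theta s(1-s)]$ with $s=s(y)$. For the minimising field in Eq.~(\ref{thomson}),
\begin{equation}
-\int\varphi\rho=\frac1{4\pi}\int\nabla\varphi\cdot\mathbf E\le A\mathcal E+\frac1{8\pi A}\int|\nabla\varphi|^2 .
\label{dual}
\end{equation}
The function $\varphi$ vanishes on the monomer balls and has Lipschitz constant at most $|\tau|+|\theta|$. The left side is therefore at least $N\Delta(\tau f+\theta\zeta)-N(|\tau|+|\theta|)$. Since $|\nabla d|\le1$, integration by parts with $r=D^s$ gives
\begin{equation}
\int|\nabla\varphi|^2\le\int_1^D\frac{t^2}{r^2}\,d\Omega(r)
=\pi N\big[t^2v\big]_0^1+\pi N\int_0^1\big[2\Delta t^2-(t^2)'\big]v\,ds .
\label{parts}
\end{equation}
We insert this in Eq.~(\ref{dual}), and use $v\le\Lambda+C$ in the terms without a factor $\Delta$.
\end{proof}

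We next bound the entropy. Since $\gamma\ge2$ and $VD^{-\gamma}\le CN$, the identity in Eq.~(\ref{parts}) with $t=1$ gives
\begin{equation}
\int e^{-\gamma\Delta s(y)}\,d^3y\le\Omega(1)+\int_1^D\frac{d\Omega}{r^2}+VD^{-\gamma}\le CN\Delta(1+\Lambda).
\label{oneion}
\end{equation}
Let $B=\sum_i(b_i-1)^2$ for the bead-spring chain and $B=0$ for the lattice chain. Write
\begin{equation}
Z=\int e^{-N\Delta J}d\mu,\qquad J=\frac{H-B}{N\Delta}-\gamma f,\qquad
d\mu=e^{-B-\gamma N\Delta f}\,\frac{dx\,dy}{N!}.
\end{equation}
Under $\mu$ the counterion integrals factorise. Together with $1/N!$, they contribute at most $[C\Delta(1+\Lambda)]^N$ by Eq.~(\ref{oneion}). There are at most $V6^N$ lattice walks. For springs, $(1+\Lambda)^N\le e^{1+\sum b_i}$, whose integral against $e^{-B}$ is at most $VC^N$. As $\ln V\le C\ln N$, in both cases
\begin{equation}
\int d\mu\le(C\Delta)^N .
\label{mass}
\end{equation}

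Put $e_c=U_c/(N\Delta)$. Lemma~\ref{stable}, together with $B\ge N(\Lambda-1)^2$ for springs, gives
\begin{equation}
J\ge e+|e_c-e|-\gamma f+W(\Lambda)-C(1+\Lambda^2)/\Delta .
\label{J}
\end{equation}
Suppose that $J\le1$. Then $\Lambda\le C$. Lemma~\ref{field} with $\theta=0$ and Eq.~(\ref{vbound}) give
\[
e\ge\tau f-\frac{\tau^2\Lambda'}{4A}-\frac C\Delta,\qquad \Lambda'=\Lambda+\frac{C'}\Delta,
\]
for a suitable constant $C'$. Choosing $\tau=2Af/\Lambda'$, we obtain
\begin{equation}
J\ge\Phi(f,\Lambda')-C/\Delta\ge\Phi_*-C''/\Delta .
\label{Jmin}
\end{equation}
On the lattice, $\Lambda'$ may exceed one by $O(1/\Delta)$, and this is absorbed in $C''$. The final bound also holds when $J>1$, because $\Phi_*\le0$. Equations~(\ref{mass}) and (\ref{Jmin}) prove the lower bound in Eq.~(\ref{main}).

\subsection{Extended, necklace and globular trial states}
\label{sec:trial}

For the upper bound we confine each counterion to its own cell. The cells are disjoint, so the $N!$ assignments of ions to cells cancel the factor $1/N!$ in $Z$.

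Three elementary estimates are needed. Let $\sigma_R^z$ be a unit charge spread uniformly over the ball of radius $R$ about $z$.

(a) If $M$ points have mutual distances at least $\ell$, the sum of the inverse distances from one of them to the others is at most $CM^{2/3}/\ell$. Indeed, its $j$th nearest neighbour is at distance at least $c\ell j^{1/3}$.

(b) For $n$ points $z_i$ and $a<R<L/4$,
\begin{equation}
\Big\|\sum_i(\sigma_a^{z_i}-\sigma_R^{z_i})\Big\|^2\le Cn+\sum_{i<j,\ r_{ij}<2R}\frac1{r_{ij}} .
\end{equation}
By Newton's theorem, the potential of the $j$th term lies between $0$ and $1/|z-z_j|$ and vanishes beyond distance $R$. Its interaction with the $i$th term is thus at most $1/r_{ij}$, and is zero if $r_{ij}\ge2R$.

(c) Let $R\le L/10$ and $|z_i-z_i'|\le10R$. If no ball of radius $11R$ contains more than $M$ of the $n$ points $z_i$, then
\begin{equation}
\Big\|\sum_i(\sigma_R^{z_i}-\sigma_R^{z_i'})\Big\|^2\le CnM/R .
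\end{equation}
To see this, use in Eq.~(\ref{thomson}) the sum of the fields $4\pi(z_i'-z_i)\int_0^1\sigma_R^{z_i+t(z_i'-z_i)}dt$. Each is bounded by $C/R^2$ and supported within $11R$ of $z_i$, and at most $M$ overlap at any point.

In the rest of this subsection, $(f,\lambda)$ denotes a minimiser of $\Phi$. Suppose first that $f,\lambda>0$.

\emph{The chain.} If $\lambda\ge1$, put $m=1$. If $\lambda<1$, which happens only on the lattice, let $m$ be an even integer nearest to $\Delta^{1/3}$ and let $p=\lceil\lambda(m^3-m)/(1-\lambda)\rceil$. Choose $\xi\in[c_1D,2c_1D]$ to be a multiple of $\lambda$ in the first case and of $p$ in the second.

The backbone is a path that runs row by row and layer by layer through a grid of spacing $\xi$, inside a cube of side $L/3$. We call its edges legs. Its length is at least $cV/\xi^2\ge cN/(4c_1^2)$, which is enough to hold the chain if $c_1$ is small.

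If $\lambda\ge1$, place the monomers along the backbone at spacing $\lambda$. In the bead-spring model, allow each to move by at most $1/\Delta$, which gives a phase space volume of at least $(c\Delta^{-3})^N$.

If $\lambda<1$, the walk follows the backbone, but in the middle of each period of $p$ steps we replace $m$ consecutive sites by a pearl. The pearl is a cube of $m^3$ sites that has these sites as an edge. The walk fills one cross-section row by row, retraces that route in the next, and so on. Since $m$ is even, it leaves the pearl on the backbone. Pearls avoid each other and the corners because $p\gg m$. We stop after $N$ monomers. The backbone length per monomer is $\bar\lambda=p/(p+m^3-m)\in[\lambda,\lambda+Cm^{-3}]$, and $S\le4\lambda N+CN/m$.

In all cases,
\begin{equation}
U_{ch}\le N\Delta W(\lambda)+CN\Delta^{2/3}.
\label{uch}
\end{equation}
With $\bar\lambda=\lambda$ when there are no pearls, monomer $i$ lies within $Cm$ of a point of its leg at arc length $\bar\lambda i+O(m^3)$.

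Set $R=(VD/N)^{1/3}/10$, so that $D/10\le R\le L/10$. Any ball of radius $11R$ contains at most $CD$ monomers. This is trivial if $D=N$. Otherwise $R=D/10$, and the ball meets a bounded number of legs.

\emph{The counterions.} Call the monomers with indices $\lceil l/f\rceil$, $l=1,\dots,\lfloor fN\rfloor$, bare, and the others paired. The ion of a paired monomer is confined to a ball of radius $1/10$, whose centre is displaced by $(\frac12,\frac12,\frac12)$ from the reference position of that monomer.

For the remaining ions, tile the box by cubes of side $\ell_1$, between $c_2(V/N)^{1/3}$ and twice that value. Give each bare monomer in turn an unused cube that contains no monomer and lies within distance $R-1$ of it. There are at least $cD/c_2^3$ cubes in this range, of which at most $CD$ contain a monomer or are already used. The choice is therefore possible for small $c_2$. Confine the ion to the concentric cube of side $\ell_1/2$.

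The product of all the cell volumes is at least $e^{\gamma fN\Delta-CN}$. All particles are at least $1/2$ apart, so Eq.~(\ref{smear}) gives $U_c+U_{sr}\le A\mathcal E+CN$.

\emph{The field energy.} We claim that
\begin{equation}
\sum_{\text{bare pairs},\ r<2R}\frac1r\le N\Big(\frac{f^2\Delta}\lambda+Cm^2\Big).
\label{bare}
\end{equation}
Consider the bare monomers with labels $l$ and $l+j$, and fix a large constant $C_1$. Pairs with $j\le2C_1m^3$ contribute at most $CNm^2$, by (a). The others fall into three classes.

Pairs on the same leg have $r\ge(\lambda/f)(j-C_1m^3)$ and $j\le CD$. They contribute at most $fN(f/\lambda)(\Delta+C)$. Pairs on consecutive legs have $r\ge cj$ and $j\le CD$. For given $j$, at most $j$ of them straddle each of the $O(N/D)$ junctions, so they contribute $O(N)$. All remaining pairs have $r\ge\xi/2$, and each monomer has at most $CD$ partners within $2R$, so these also contribute $O(N)$. This proves Eq.~(\ref{bare}).

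Now decompose the charge density as
\begin{equation}
\rho=\sum_{\rm bare}(\sigma_a^{x_i}-\sigma_R^{x_i})+\sum_{\rm bare}(\sigma_R^{x_i}-\sigma_R^{y_i})
-\sum_{\rm bare}(\sigma_a^{y_i}-\sigma_R^{y_i})+\sum_{\rm paired}(\sigma_a^{x_i}-\sigma_a^{y_i}).
\end{equation}
By (b) and Eq.~(\ref{bare}), the first sum has squared norm at most $N(f^2\Delta/\lambda+Cm^2)$. By (c), the second and fourth have squared norms at most $CN$. In the third, each ion has at most $CD$ others within $2R$, and their mutual distances are at least $\ell_1/2\ge cD^{2/3}$. By (a) and (b), its squared norm is also at most $CN$. The triangle inequality gives
\begin{equation}
\mathcal E\le Nf^2\Delta/\lambda+CN\Delta^{2/3}.
\end{equation}
Combining this with Eq.~(\ref{uch}) and the phase space volumes, we obtain $F\le N\Delta\Phi_*+CN\Delta^{2/3}$.

\emph{The globule.} The only remaining case is $f=\lambda=0$ on the lattice. Let the walk fill a cube of side $\lceil N^{1/3}\rceil$ layer by layer, and pair every monomer. Then $\mathcal E\le CN$ by (c), and $U_{ch}\le C\Delta N^{2/3}\le CN$. Hence
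\begin{equation}
F\le CN .
\label{globule}
\end{equation}
This completes the proof of Eq.~(\ref{main}).

\subsection{Convergence of the order parameters}
\label{sec:conc}

Equation~(\ref{mass}) implies that, for any $\delta>0$,
\begin{equation}
{\rm Prob}(J>\Phi_*+\delta)\le(C\Delta)^Ne^{F-N\Delta(\Phi_*+\delta)} .
\label{prob}
\end{equation}
By Eq.~(\ref{main}), this is at most $e^{-\delta N\Delta/2}$ for fixed $\delta$ and large $\Delta$. It therefore suffices to prove Eq.~(\ref{conc}) along every sequence of configurations with $\Delta\to\infty$ and $\limsup J\le\Phi_*$.

By Eqs.~(\ref{J}) and (\ref{vbound}), the quantities $f,\zeta,\lambda,\Lambda,e,e_c$ are bounded along such a sequence. Pass to any subsequence on which they converge, and use the same letters for the limits. Lemma~\ref{tube} gives $\lambda\le\Lambda$. Lemma~\ref{field} with $\theta=0$, optimised over $\tau$, gives $e\ge Af^2/\lambda$. Thus
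\begin{equation}
\Phi_*\ge e+|e_c-e|-\gamma f+W(\Lambda)\ge\frac{Af^2}\lambda-\gamma f+W(\Lambda)\ge\Phi(f,\Lambda)\ge\Phi_* .
\end{equation}
Equality holds throughout, so $(f,\Lambda)=(f_*,\lambda_*)$ and $e_c=e=e_*$.

If $f_*=0$, then $\lambda_*=0$, and the remaining claims follow from $\lambda\le\Lambda$ and $\zeta\le f$. If $f_*>0$, equality forces $\lambda=\Lambda$. By Eq.~(\ref{vbound}), $v$ then converges to the constant $\lambda_*$ in $L^1[0,1]$. Lemma~\ref{field} with $\tau=2Af_*/\lambda_*$ now gives
\[
e_*\ge e_*+\theta\zeta-\frac{\lambda_*\theta^2}{12A}.
\]
Dividing by $\theta>0$ and letting $\theta\to0$ shows that $\zeta=0$. The theorem is proved.

\subsection{The condensation transition}

For the lattice chain with $h<\gamma/2$, Table~\ref{tab} shows that condensation begins at $A'=\gamma/2$, independently of the solvent quality. The condensed fraction is
\begin{equation}
1-f_*=(A-A')/A,\qquad A'\le A<A_c .
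\end{equation}
The derivative $\partial_A\Phi_*$ is continuous at $A'$, while $\partial_A^2\Phi_*$ jumps from $0$ to $-4/\gamma$. The transition is therefore second order, with order parameter exponent $\beta=1$ and specific heat exponent $\alpha=0$. For $\gamma=2$, Manning's threshold and condensed fraction are exact for the flexible chain.

For the bead-spring chain, the best $f$ at given $\lambda$ is $\min(1,\gamma\lambda/2A)$. What remains is a strictly convex function of $\lambda$, whose minimum satisfies
\begin{equation}
\kappa(\lambda_*-1)=\min\Big(\frac A{\lambda_*^2},\frac{\gamma^2}{4A}\Big).
\end{equation}
It follows that
\begin{equation}
f_*=\min\Big[1,\ \frac\gamma{2A}\Big(1+\frac{\gamma^2}{4A\kappa}\Big)\Big],\qquad
A'=\frac\gamma4\Big(1+\sqrt{1+\frac{2\gamma}\kappa}\Big).
\label{spring}
\end{equation}
The condensed fraction again grows linearly from zero. The derivative $\partial_A\Phi_*=f_*^2/\lambda_*$ is continuous. Its logarithmic derivative with respect to $\ln A$ is $-(\lambda_*-1)/(3\lambda_*-2)>-1/3$ below $A'$, and is less than $-2$ above $A'$. The exponents are thus the same as on the lattice.

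The stiffness of the bonds is essential. If $k$ is held fixed, then $f\to1$ for every $A$. To prove this, take $B=U_{ch}$ in Sec.~\ref{sec:ions}. Equation~(\ref{mass}) still holds, and $J\ge-\gamma f-C/\Delta$. Configurations with $f<1-\eta$ therefore have total weight at most $(C\Delta)^Ne^{\gamma(1-\eta)N\Delta}$. On the other hand, $Z$ decreases with $k$, and $\Phi_*\to-\gamma$ as $\kappa\to0$. The theorem then gives $\ln Z\ge[\gamma-o(1)]N\Delta$, which proves the claim.

The simulations of Ref.~\cite{vvr} have stiff bonds. In our units $k\approx630$, so $\kappa>100$, and $V/N\approx2\times10^5$ if the quoted density counts both species. Equation~(\ref{spring}) gives $A'\approx1.6$ for $N=50$ and $A'\approx1.0$ for $N=400$, where the reported values are $1.08$ and $0.89$. The trend agrees, but $\Delta\le6$ is too small for our bounds to control the difference.

\subsection{Transition to the collapsed phase}

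For the lattice chain with $h>0$, the collapse occurs at
\begin{equation}
A_c=\frac{\gamma^2}{4h}\simeq\frac{\gamma^2\Delta}{8\epsilon}.
\label{Ac}
\end{equation}
For $\gamma=2$ this reads $A_c\simeq\ln(V/N)/(4\epsilon)$. By Table~\ref{tab}, the order parameters drop to zero at $A_c$ from the values
\begin{equation}
f_*=\min\Big(1,\frac{2h}\gamma\Big),\qquad \lambda_*=\min\Big(1,\frac\gamma{2h}\Big),\qquad
e_*=\min\Big(h,\frac\gamma2\Big).
\end{equation}
The number of non-bonded neighbours rises by $4\lambda_*$. Since $e_*=A\,\partial_A\Phi_*$, the limiting free energy has a kink, and the collapse is first order for every $h>0$.

Equation~(\ref{Ac}) is a balance of forces. Releasing counterions lowers the free energy by at most $\gamma^2\Delta/(4A)$ per unit length of strand. Drawing a strand out of the globule costs $2\epsilon$ per unit length. The chain thus unwinds like a neutral globule under an applied force~\cite{halperin}, with the force supplied by the entropy of the ions. At fixed $\epsilon$ we have $h=0$, and there is no collapse at any fixed $A$. In this model, the collapse threshold at a given solvent quality cannot stay finite as $\Delta\to\infty$.

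For $0<h<\gamma/2$ all four phases occur, in the order seen in Ref.~\cite{vvr}. The necklace becomes extended through a further continuous transition at $A=h$, where $\partial_A^2\Phi_*$ jumps from $-1/(2h)$ to $0$. The four phases meet at $A=h=\gamma/2$. For larger $h$ the necklace collapses directly. This loss of the extended phase in very poor solvents was observed in Ref.~\cite{jayasree}.

\subsection{Absence of an intermediate sausage phase}

Consider a lattice sausage with a cross-section of $w\times w$ sites, with $w\ge2$ fixed. It has $\Lambda\to1/w$, whereas $\lambda\le1/w^2+o(1)$ by Eq.~(\ref{tree}). The theorem states that $\Lambda-\lambda\to0$ for every $A\ne A_c$. Such sausages, and all other conformations with an extensive surface in excess of that of a single strand of the same length, therefore have probability at most $e^{-cN\Delta}$.

A sausage whose thickness diverges has $\Lambda\to0$. It is excluded for $A<A_c$, where $\lambda_*>0$. For $A>A_c$ we have $\Phi(f,\lambda)\ge(h-\gamma^2/4A)\lambda$. Using Eqs.~(\ref{Jmin}) and (\ref{globule}) in Eq.~(\ref{prob}), with $\delta$ a large multiple of $\ln\Delta/\Delta$, we find
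\begin{equation}
{\rm Prob}\Big(\frac SN>C\,\frac{\ln\Delta}\Delta\Big)\le e^{-N}.
\end{equation}
Thus, at any $A>A_c$, all but a vanishing fraction of the monomers are fully buried. There is no interval of $A$ over which the strand thickens gradually, and $\Phi_*$ has no further singularity. This supports the conclusion of Ref.~\cite{vvr}. It does not determine the asphericity of the collapsed object, which depends on terms of lower order than $N\Delta$.

\section{Conclusions}

We determined the leading free energy of a flexible chain with explicit counterions at high dilution, summing over all conformations and ion positions. It is the minimum of the function in Eq.~(\ref{phi}), with an error bound that is uniform in $N$ at given $\Delta$.

Condensation on the extended chain is second order, with $\beta=1$ and $\alpha=0$, in both models. The threshold is $\gamma/2$ on the lattice and is given by Eq.~(\ref{spring}) for the bead-spring chain.

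For the lattice chain, the collapse is first order and occurs at $A_c=\gamma^2/(4h)$. The jumps in the condensed fraction, length, Coulomb energy and number of non-bonded neighbours are explicit. Sausages of bounded thickness do not form a phase.

These results are asymptotic, and the error bounds decay only as powers of a logarithm. They do not give the finite-size exponents fitted in Ref.~\cite{vvr}, the size of the pearls, or the shape of the globule. The collapse proved here results from solvent attraction competing with counterion entropy. A proof for a collapse driven by ion correlations alone~\cite{brilliantov,tom}, or for the collapse of an off-lattice chain, remains open.

\end{document}
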